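\documentclass{scrartcl}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dt}{\Delta t}
\newcommand{\dv}{\Delta v}
\newcommand{\I}{\mathrm{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\O}{\mathcal{O}}
\let\phi\varphi
\let\epsilon\varepsilon

\title{Summation by Parts Methods that Conserve Mass, Momentum, and Energy of Dispersive Wave Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ranocha, Mitsotakis, and Ketcheson used summation by parts (SBP) operators to conserve the linear invariants and one nonlinear invariant of six dispersive wave equations. We show that arbitrary periodic SBP operators can conserve mass, momentum, and energy together if the grid is allowed to translate rigidly. This applies to the Benjamin-Bona-Mahony (BBM), Fornberg-Whitham, Camassa-Holm, and Degasperis-Procesi equations and the BBM-BBM system. A time step is explicit up to two scalar equations, which remain uniformly solvable as the gradients of the invariants become linearly dependent. For local commuting operators we prove convergence with the full order in space and time under a standard CFL condition, for every non-constant smooth solution. For stable BBM waves and narrow-stencil operators of order $p$, the error is $\O((1+t)h^p)$ for all $t\ge0$. The translation cannot be omitted: on a fixed grid, conserving the same three quantities forces certain accurate approximations of these waves to stand still.
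\end{abstract}

\section{Introduction}

Many models of dispersive waves conserve a linear mass, a quadratic momentum, and a cubic energy. For the Benjamin-Bona-Mahony (BBM) equation there are no other local conservation laws \cite{Olver,DT}. Traveling waves are critical points of the energy at fixed mass and momentum, and their stability theory uses all three quantities \cite{GSS}. It is therefore natural to look for numerical methods that keep all three.

Ranocha, Mitsotakis, and Ketcheson \cite{RMK} combined summation by parts (SBP) operators, split forms, and relaxation in time. Their finite difference (FD), continuous Galerkin (CG), discontinuous Galerkin (DG), and collocation methods conserve the linear invariants and one nonlinear invariant of six wave equations. For BBM, the energy can be conserved in place of the momentum \cite{LRB}. Ranocha and Ketcheson \cite{RK} recently conserved all three invariants of the BBM, Korteweg-de Vries (KdV), and nonlinear Schr\"odinger (NLS) equations with Fourier Galerkin methods, and observed that this seems to be out of reach of SBP methods.

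Further invariants can be imposed by correction terms or Lagrange multipliers, as in the finite element methods of \cite{CDP,TCD} for KdV and \cite{ALTZ} for NLS, or by projection and multiple relaxation in time \cite{HLW,BK}. The standard solvability theory of such corrections requires linearly independent gradients of the invariants. This condition fails precisely at traveling waves.

We show that this difficulty is a real obstruction on a fixed grid (Theorem~\ref{thm:pinning}), and that one additional scalar unknown, the position of the grid, removes it. The grid moves rigidly, so no matrix changes and no interpolation is needed. The resulting methods conserve every invariant listed in \cite{RMK} for periodic problems, and in addition the energy of the Fornberg-Whitham equation and the momentum of the BBM-BBM system (Theorems~\ref{thm:main} and~\ref{thm:hh}). Conservation requires neither a diagonal mass matrix nor commuting operators. For the five equations with two nonlinear invariants we also prove error estimates, a question left open in \cite{RMK}. For stable BBM waves we bound the whole fully-discrete error linearly in time, for all times (Theorem~\ref{thm:long}). The analyses \cite{FS,AD} obtain linear growth for the leading term of the time discretization error.

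Several ingredients are known. A frame whose speed depends on the solution is the basis of the freezing method \cite{RM,BT}; see \cite{BO} for Hamiltonian equations. Skew-symmetric matrices are placed between projectors to preserve Casimirs in \cite{CMOV}; see also \cite{DOY}. Our contribution to the construction is a choice of speed that makes this projection consistent for the momentum, which is not a Casimir, together with a time step that needs no independence of gradients.

Section~\ref{sec:sbp} treats the discretization in space and Section~\ref{sec:time} the discretization in time. A general convergence theorem is proved in Section~\ref{sec:conv} and applied to the individual equations in Section~\ref{sec:eq}. Section~\ref{sec:waves} concerns traveling waves, and Section~\ref{sec:summary} collects the results and their limitations.

\section{Summation by parts operators}\label{sec:sbp}

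We work on a periodic interval of length $\ell$ with nodes $\mathbf x=(x_1,\dots,x_N)$, which may be repeated. The vector of nodal values of a function $\psi$ is $\psi_h$. Products of grid functions are pointwise, and smooth means $C^\infty$.

\subsection{Periodic operators}

\begin{definition}
Let $M$ be symmetric positive definite and put $\ip uv=u^TMv$. Derivative matrices $D$, $D_2$, $D_4$ that annihilate $\one$ are \emph{periodic SBP operators} for the first, second, and fourth derivative if, with respect to $\ip\cdot\cdot$, the matrix $D$ is skew-symmetric and $-D_2$, $D_4$ are symmetric positive semidefinite.
\end{definition}

FD, CG, DG, and collocation operators of this kind are described in \cite[Section~2]{RMK}. We write $\Lambda=\I-D_2$, $\|v\|_M^2=\ip vv$, and $\|v\|_\Lambda^2=\ip v{\Lambda v}$.

\subsection{Choice of the frame}

Let $A$ be symmetric positive definite with respect to $\ip\cdot\cdot$, with eigenvector $\one$. For scalar equations put $\sigma=\I$. For two-component systems, $\sigma$ exchanges the components, and $A$ and $D$ act on each component. Set
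\[
 (u,v)=\ip u{Av},\qquad \|v\|^2=(v,v),\qquad P(v)=\tfrac12(\sigma v,v).
\]
Unless stated otherwise, norms, gradients, symmetry, and orthogonality refer to $(\cdot,\cdot)$. We call $P$ the momentum. The energy $H$ is a smooth function of $v$. The mass is $\ip\one v$, taken for each component.

The same letters denote the continuous objects, in which $\ip\cdot\cdot$, $D$, and $\Lambda$ are replaced by the $L^2$ product, $\partial_x$, and $1-\partial_x^2$. We consider translation invariant equations
\begin{equation}\label{eq:pde}
 \partial_tu=-\sigma\partial_x\nabla H(u).
\end{equation}

Let $Q$ be the orthogonal projector that subtracts the mean of each component. For non-constant $v$ define
\begin{equation}\label{eq:defs}
\begin{gathered}
 z(v)=\sigma Qv,\qquad \Pi(v)=Q-\frac{z\,(z,\cdot)}{\|z\|^2},\qquad
 c(v)=\frac{(z,\nabla H(v))}{\|z\|^2},\\
 r(v)=\Pi(v)\nabla H(v)=Q\nabla H(v)-c(v)z(v).
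\end{gathered}
\end{equation}
Thus $\Pi$ projects onto the tangent space of the level set of mass and momentum. The gradients of the invariants are linearly dependent exactly when $r=0$. At the continuous level, $r(\phi)=0$ means that $\phi(x-c(\phi)t)$ solves \eqref{eq:pde}. Constant states are steady and will be ignored.

Let $u$ solve \eqref{eq:pde} and put
\begin{equation}\label{eq:frame}
 \zeta(t)=\int_0^tc(u(\tau))\,d\tau,\qquad w(t,x)=u(t,x+\zeta(t)).
\end{equation}
Then $\partial_tw=-\sigma\partial_xr(w)$. Translation invariance of $H$ and $P$ gives
\[
 (z,\sigma\partial_xr)=-(\partial_xw,\nabla H(w)-c\nabla P(w))=0.
\]
Hence we may insert a projector:
\begin{equation}\label{eq:reduced}
 \partial_tw=-\Pi(w)\,\sigma\partial_xr(w),\qquad \dot\zeta=c(w).
\end{equation}
To discretize this system, let $T=\frac12(D+A^{-1}DA)$ be the skew-symmetric part of $D$. It annihilates constants and equals $D$ if $A$ and $D$ commute. The semidiscretization is
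\begin{equation}\label{eq:semi}
 \dot v=f(v):=-\Pi(v)\,\sigma T\,r(v),\qquad \dot\xi=c(v),\qquad \xi(0)=0,
\end{equation}
and $v(t)$ approximates $u(t,\mathbf x+\xi(t))$.

\begin{theorem}\label{thm:semi}
For arbitrary periodic SBP operators, $f$ and $c$ are smooth at every non-constant state, and \eqref{eq:semi} conserves mass, momentum, and energy.
\end{theorem}
\begin{proof}
The only denominator is $\|Qv\|^2$. Since $f$ lies in the range of $\Pi$, it is orthogonal to the constants and to $\nabla P=\sigma v$. Since $\sigma T$ is skew-symmetric, $(\nabla H,f)=-(r,\sigma Tr)=0$.
\end{proof}

For a scalar equation with $T=D$, the scheme reads
\[
 \dot v=-D\nabla H(v)+c(v)Dv-\frac{(Dv,\nabla H(v))}{\|Qv\|^2}\,Qv.
\]
The last numerator is the defect in the discrete chain rule, and the denominator is a constant of motion.

\subsection{Some properties of accurate operators}

For the error estimates we consider families of grids with spacing $h\to0$. Constants in $\lesssim$ and $\O(\cdot)$ are independent of $h$, of the time step, and of the step number. They may depend on finitely many derivatives of the smooth functions involved. A subscript, as in $\O_M$ or $\O_\infty$, names the norm. For smooth $\psi$, the elliptic projection is
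\[
 \hat\psi=\Lambda^{-1}(\psi-\psi'')_h.
\]

\begin{definition}\label{def:order}
The operators are \emph{local of order $p\ge2$} if $M$ is diagonal with entries comparable to $h$ and $\ip\one\one=\ell$; each row of $D$ has $\O(1)$ nonzero entries, which have size $\O(1/h)$ and couple nodes at distance $\O(h)$; and
\begin{equation}\label{eq:order}
\begin{gathered}
 \|Dv\|_M\lesssim\|v\|_\Lambda\lesssim h^{-1}\|v\|_M,\\
 D\psi_h=(\psi')_h+\O_\infty(h^p),\qquad \hat\psi=\psi_h+\O_\Lambda(h^p).
\end{gathered}
\end{equation}
They form a \emph{commuting pair} if also $DD_2=D_2D$ and $\|Dv\|_M^2\le-\ip v{D_2v}$.
\end{definition}

\begin{example}\label{ex:ops}
Central FD operators of order $p$ and Lobatto CG and DG operators of degree $p$ on quasi-uniform meshes are local of order $p$, with the wide or narrow $D_2$ of \cite{RMK}. The last estimate in \eqref{eq:order} comes from $\Lambda(\hat\psi-\psi_h)=D_2\psi_h-(\psi'')_h$. For FD the right side is $\O_M(h^p)$. For $D_2=D_-D_+$ with upwind operators $D_\pm$, or with $D_\pm=D$, it is $D_-\O_M(h^p)+\O_M(h^p)$, and one sums by parts. For narrow CG one uses the usual interpolation and quadrature estimates. In the upwind DG case, $D_+v$ is on each element the sum of $v'$ and a jump times a polynomial of exact degree $p$. It controls both terms, and hence $Dv$.

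Every such $D$ belongs to the commuting pair $(D,D^2)$. Narrow central FD operators also form a commuting pair. Their symbols $is_1/h$ and $-s_2/h^2$ satisfy $s_2'=2s_1\ge0$ and $s_1'\le1$ on $[0,\pi]$, so $s_1^2\le s_2$.
\end{example}

We write $a\doteq\psi$ if $a-\psi_h$ and $D(a-\psi_h)$ are both $\O_M(h^p)$.

\begin{lemma}\label{lem:basic}
Local operators of order $p$ have the following properties.
\begin{enumerate}
\item[(a)] $\|v\|_\infty\lesssim h^{-1/2}\|v\|_M$ and $\ip\one{\psi_h}=\int\psi+\O(h^p)$.
\item[(b)] If $a=\psi_h+\O_\infty(h)$, then the commutator $[D,\diag a]$ is $\O_M(1)$.
\item[(c)] $\|\Lambda^{-1}a\|_\Lambda+\|\Lambda^{-1}Da\|_\Lambda\lesssim\|a\|_M$.
\item[(d)] $\hat\psi\doteq\psi$. If $a\doteq\psi$ and $b\doteq\chi$, then $ab\doteq\psi\chi$ and $\Lambda^{-1}a\doteq(1-\partial_x^2)^{-1}\psi$.
\item[(e)] For a commuting pair, $D\hat\psi=\widehat{\psi'}+\O_\Lambda(h^p)$. In particular $D\hat\psi\doteq\psi'$.
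\end{enumerate}
\end{lemma}
\begin{proof}
The first part of (a) follows from $M_{ii}\gtrsim h$. For the second, write $\psi$ as a constant plus $\chi'$ and use $\ip\one{D\chi_h}=0$. The commutator in (b) has bounded entries $D_{ij}(a_j-a_i)$, with $\O(1)$ nonzero entries per row and column. Part (c) follows from $\|\Lambda^{-1}b\|_\Lambda=\sup_e\ip be/\|e\|_\Lambda$. For products in (d), write $ab-(\psi\chi)_h=a(b-\chi_h)+\chi_h(a-\psi_h)$ and use (b), which applies by (a) since $p\ge2$. For the inverse, use (c) and note that $\Lambda^{-1}\psi_h$ is the elliptic projection of $(1-\partial_x^2)^{-1}\psi$. Finally, $\Lambda(D\hat\psi-\widehat{\psi'})=D(\psi-\psi'')_h-(\psi'-\psi''')_h$ gives (e).
\end{proof}

\section{Projection methods in time}\label{sec:time}

Fix an explicit Runge-Kutta method with $\sum_ib_i=1$. Given $v=v^n$, compute
\begin{equation}\label{eq:rk}
 y_i=v+\dt\sum_{j<i}a_{ij}f(y_j),\quad
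 \tilde v=v+\dt\sum_ib_if(y_i),\quad
 \xi^{n+1}=\xi^n+\dt\sum_ib_ic(y_i).
\end{equation}
Here and below, $z$, $r$, $\Pi$ without an argument are evaluated at $v$. If $r=0$, then $\tilde v=v$ and we set $v^{n+1}=v$. Otherwise we set
\begin{equation}\label{eq:step}
 v^{n+1}=\tilde v+\alpha z+\lambda d,\qquad d=r-\dt\,\Pi T^2r,
\end{equation}
where the scalars $\alpha$ and $\lambda$ solve
\begin{equation}\label{eq:scalar}
 P(v^{n+1})=P(v),\qquad H(v^{n+1})=H(v).
\end{equation}
Mass is conserved because $f$, $z$, and $d$ have mean zero. The second term of $d$ is used to obtain convergence under a standard CFL condition. Put
\[
 \omega^2=(r,d)=\|r\|^2+\dt\|Tr\|^2.
\]
The system \eqref{eq:scalar} degenerates as $r\to0$, but the defect to be corrected vanishes at the same rate.

\begin{theorem}\label{thm:solve}
For every $K$ there are $\kappa,C_0,C>0$, depending only on $K$ and the Runge-Kutta method, with the following property. Let $0<\delta\le1$ and $r\ne0$. Suppose that
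\begin{equation}\label{eq:ball}
 \|Qy\|^{-1}+\|y\|+\|\nabla H(y)\|+\|\nabla^2H(y)\|\le K\qquad\text{for }\|y-v\|\le\delta,
\end{equation}
and that $\dt(1+\|T\|)\le\kappa$ and $\dt(\|r\|+\|Tr\|)\le\kappa\delta$. Then \eqref{eq:scalar} has exactly one solution with
\begin{equation}\label{eq:box}
 |\alpha|\le C_0\dt\,\omega^2,\qquad|\lambda|\le C_0\dt.
\end{equation}
The points $y_i$, $\tilde v$, $v^{n+1}$ lie within $C\|r\|$ of $v$, and
\begin{align}
 |\alpha|+|\lambda|\omega^2&\le C\bigl(|P(\tilde v)-P(v)|+|H(\tilde v)-H(v)|\bigr),\label{eq:defect}\\
 \|v^{n+1}-\tilde v\|&\le C(1+\dt\|T\|^2)\,\|\tilde v-v(\dt)\|,\label{eq:local}
\end{align}
where $v(\cdot)$ is the solution of \eqref{eq:semi} starting at $v$.
\end{theorem}
\begin{proof}
We take $\kappa\le1$ small. The derivative of $r(\cdot)$ is bounded on the ball, so there
\[
 \|f(y)\|\le\|Tr\|+C\|T\|\,\|y-v\|.
\]
By induction, $\|f(y_i)\|\le2\|Tr\|$, and the $y_i$ and $\tilde v$ lie within $C\dt\|Tr\|\le\delta$ of $v$. By Gronwall's inequality, so does $v(\dt)$.

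Let $E=H-c(v)P$ with $c(v)$ frozen, so that $Q\nabla E(v)=r$. Each $J\in\{P,E\}$ satisfies $(\nabla J(y_i),f(y_i))=0$. Hence
\begin{equation}\label{eq:second}
 J(\tilde v)-J(v)=\dt\sum_ib_i\bigl(\nabla J(v)-\nabla J(y_i),f(y_i)\bigr)+\O(\|\tilde v-v\|^2)
 =\O(\dt^2\|Tr\|^2).
\end{equation}
Write $\alpha=\dt\,\omega^2\theta_1$, $\lambda=\dt\,\theta_2$, $\dv=\tilde v+\alpha z+\lambda d-v$, and
\[
 F(\theta)=\frac1{\dt\,\omega^2}\begin{pmatrix}P(v+\dv)-P(v)\\E(v+\dv)-E(v)\end{pmatrix},
 \qquad F_*=\begin{pmatrix}\|z\|^2&0\\0&1\end{pmatrix}.
\]
By \eqref{eq:second} we can choose $C_0$, independently of small $\kappa$, with $|F_*^{-1}F(0)|_\infty\le C_0/2$.

We have $\|d\|\le\|r\|+\kappa\|Tr\|$. This gives $\sqrt{\dt}\,\|d\|\le2\sqrt\kappa\,\omega$ and $\omega^2\le\|r\|(\|r\|+\|Tr\|)$. For $|\theta|_\infty\le C_0$ it follows that
\[
 \|\dv\|\lesssim\dt(\|r\|+\|Tr\|)\lesssim\min\bigl\{\kappa\delta,\ \kappa\|r\|,\ \sqrt{\dt}\,\omega\bigr\}.
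\]
Since $(z,r)=(z,d)=0$ and $(r,d)=\omega^2$,
\[
 F'(\theta)-F_*=\begin{pmatrix}\O(\|\dv\|)&\O(\|\dv\|\,\|d\|/\omega^2)\\
 \O(\|\dv\|)&\O(\|\dv\|\,\|d\|/\omega^2)\end{pmatrix}=\O(\sqrt\kappa).
\]
For small $\kappa$, the map $\theta\mapsto\theta-F_*^{-1}F(\theta)$ thus sends the square $|\theta|_\infty\le C_0$ to itself with Lipschitz constant at most $1/2$. Its unique fixed point satisfies $|\theta|\lesssim|F(0)|$, which is \eqref{eq:defect}.

The second row of $F'$ gives the finer bound $|\theta_2|\lesssim|F_2(0)|+\|r\|\,|\theta_1|$. Let $l=\|\tilde v-v(\dt)\|$. The exact flow conserves mass, $P$, and $E$, and $\|Q\nabla E\|\lesssim\|r\|$ between $\tilde v$ and $v(\dt)$. The defects of $P$ and $E$ are therefore $\O(l)$ and $\O(\|r\|l)$. Hence $|\alpha|\lesssim l$ and $|\lambda|\omega^2\lesssim\|r\|l$. Now \eqref{eq:local} follows from $\omega\ge\|r\|$ and $\|d\|\le(1+\dt\|T\|^2)\|r\|$.
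\end{proof}

We always use the solution \eqref{eq:box}. On any given grid, \eqref{eq:local} shows that the order of the Runge-Kutta method is retained uniformly as $r\to0$. For scalar equations, the level set of mass and momentum through a non-constant state is compact and contains no constant. One sufficiently small $\dt$ then works for all steps.

\section{Convergence in space and time}\label{sec:conv}

In this section the operators are a commuting pair, local of order $p$. We assume that $A$ is either $\Lambda$ or a function of $\Lambda$ with $\frac14\I\le A\le\I$. Then $T=D$ and $\|D\|\lesssim1/h$.

Call a grid function $y$ \emph{near} a smooth function $\psi$ if $\|y-\hat\chi\|=\O(h^{3/2})$ for some smooth $\chi$ with $\chi-\psi=\O(h)$ in every $C^k$. This property is preserved by convex combinations. By Lemma~\ref{lem:basic} it implies
\begin{equation}\label{eq:near}
 y=\psi_h+\O_\infty(h),\qquad\text{and}\qquad Dy=(\psi')_h+\O_\infty(h)\quad\text{if }A=\Lambda.
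\end{equation}
The following conditions, for all smooth $\psi$, will be verified for each equation in Section~\ref{sec:eq}.
\begin{enumerate}
\item[(H1)] $A\hat\psi=(A\psi)_h+\O_M(h^p)$, and $g=\nabla H(\hat\psi)-\widehat{\nabla H(\psi)}$ satisfies $\|g\|+\|Dg\|=\O(h^p)$.
\item[(H2)] $\nabla^2H$ is bounded within distance $\O(h^{1/2})$ of $\hat\psi$. There is a symmetric operator $G_\psi$, which is zero if $\sigma\ne\I$, such that $G_\psi$, $[D,G_\psi]$, and $D(\nabla^2H(y)-G_\psi)$ are $\O(1)$ for $y$ near $\psi$.
\item[(H3)] If $\psi$ is non-constant and $r(\psi)=0$, then $S_\psi:=G_\psi-c(\psi)\I$ is positive or negative definite, uniformly in $h$.
\end{enumerate}

\begin{theorem}\label{thm:conv}
Assume (H1)--(H3). Let the Runge-Kutta method have order $q\ge2$, and let its stability polynomial satisfy $|R(i\tau)|\le1$ for small real $\tau$. Let $u$ be a smooth solution of \eqref{eq:pde} on $[0,t_*]$ with $u(t)$ non-constant, and let $\|v^0-u(0,\mathbf x)\|=\O(h^p)$, $\xi^0=0$. Then there is $\nu>0$ such that, for small $h$ and $\dt\le\nu h$, the method \eqref{eq:rk}--\eqref{eq:scalar} is well defined and
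\begin{equation}\label{eq:error}
 \|v^n-u(t_n,\mathbf x+\xi^n)\|\lesssim h^p+\dt^q,\qquad t_n=n\dt\le t_*.
\end{equation}
The semidiscretization \eqref{eq:semi} has error $\O(h^p)$.
\end{theorem}

The condition on $R$ holds for the classical third- and fourth-order methods. More generally it holds if $R$ is the Taylor polynomial of the exponential of degree $q\equiv0,3\pmod4$. As in Strang's argument \cite{Strang}, we start from consistency and a linearization. For recent error estimates of SBP semidiscretizations of hyperbolic problems, see \cite{WDZ,Ranocha}.

\begin{lemma}\label{lem:lin}
Assume (H1) and (H2), and let $\psi$ be smooth and non-constant. Then $c(\hat\psi)$, $r(\hat\psi)$, $f(\hat\psi)$ differ from $c(\psi)$, $\widehat{r(\psi)}$, $\widehat{f(\psi)}$ by $\O(h^p)$. Let $S=S_\psi$, and let $B$ be the skew-symmetric operator $-\frac12(DS+SD)$. For $y$ near $\psi$, the following are $\O(1)$:
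\begin{gather}
 Dy,\qquad D\nabla H(y),\qquad Dr(y),\qquad(\I-\Pi(y))D,\label{eq:lin1}\\
 \bigl(\nabla^2H(y)-c(y)\sigma-\sigma S\bigr)D,\qquad(r'(y)-\sigma S)D,\qquad f'(y)-B.\label{eq:lin2}
\end{gather}
\end{lemma}
\begin{proof}
By (H1) and Lemma~\ref{lem:basic}(a), $(\hat\psi,\hat\chi)=(\psi,\chi)+\O(h^p)$. So all scalar coefficients in \eqref{eq:defs} are accurate to $\O(h^p)$. By (H1) and Lemma~\ref{lem:basic}(e), so are $r(\hat\psi)$ and $Dr(\hat\psi)$, and hence $f(\hat\psi)$.

The three vectors in \eqref{eq:lin1} are bounded at $\hat\chi$ and change by $\O(h^{-1}h^{3/2})$ between $\hat\chi$ and $y$. Moreover $(\I-\Pi)D=-z(Dz,\cdot)/\|z\|^2$, which proves \eqref{eq:lin1}. The first bound in \eqref{eq:lin2} follows from (H2) by taking adjoints, since $c(y)=c(\psi)+\O(h)$. At $y$ we have
\[
 r'=Q(\nabla^2H-c\sigma)-z\,(\nabla c,\cdot),\qquad
 \|z\|^2\nabla c=\sigma Q\nabla H+\nabla^2H\,z-2cQy.
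\]
Since $D\nabla^2H\,z=G_\psi Dz+\O(1)$, the vector $D\nabla c$ is bounded. Using $QD=DQ=D$ and $[D,S]=\O(1)$, we obtain $r'D=\sigma SD+\O(1)$ and $Dr'=\sigma DS+\O(1)$. Finally,
\[
 f'e=-(\Pi'e)\,\sigma Dr-\Pi\sigma Dr'e=-DSe+\O(\|e\|)=Be+\O(\|e\|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Let $w,\zeta$ be as in \eqref{eq:frame}. By \eqref{eq:order} it suffices to bound $e=v-\hat w$ and $\xi-\zeta$.

\emph{The semidiscretization.} While $\|e\|\le h^{3/2}$, Lemma~\ref{lem:lin} gives
\begin{equation}\label{eq:semierr}
 \dot e=Be+\O(\|e\|+h^p),\qquad\dot\xi-\dot\zeta=\O(\|e\|+h^p).
\end{equation}
Since $B$ is skew-symmetric and $p\ge2$, Gronwall's inequality yields the bound $\O(h^p)$ on all of $[0,t_*]$. The argument also works backward in time. Letting $h\to0$, we see that a smooth solution of \eqref{eq:reduced} is determined by its value at any one time. Therefore either $r(w(t))$ never vanishes, or $w$ is independent of $t$.

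For the full discretization we use induction on $n$, with the hypothesis $\|e^n\|\le h^{3/2}$. By (H2) and \eqref{eq:lin1}, Theorem~\ref{thm:solve} applies to $v=v^n$ with $\delta=h^{1/2}$ if $\nu$ and $h$ are small. The bounds below close the induction because $p,q\ge2$.

\emph{Case 1: $r(w(t))$ never vanishes.} Put $\psi=w(t_n)$ and $\epsilon=\|e^n\|+h^p+\dt^q$. Apply one Runge-Kutta step to the continuous system \eqref{eq:reduced}, starting at time $t_n$. The method is explicit, so its stages $W_i$ are smooth in $x$ and $\dt$. They equal $\psi+\O(\dt)$, and the local error is $\O(\dt^{q+1})$, in every $C^k$. By induction on $i$, the stages $y_i$ are near $\psi$ and
\[
 y_i-\hat W_i=e^n+\dt\sum_{j<i}a_{ij}B(y_j-\hat W_j)+\O(\dt\,\epsilon).
\]
Consequently,
\begin{equation}\label{eq:rkerr}
 \tilde v-\hat w(t_{n+1})=R(\dt B)e^n+\O(\dt\,\epsilon),
\end{equation}
and $\|R(\dt B)\|\le1$ for small $\nu$.

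The semidiscrete solution starting at $v^n$ stays near $\psi$ during the step. So \eqref{eq:semierr} holds for it with the same $B$, and
\begin{equation}\label{eq:compare}
 \tilde v-v(\dt)=\bigl(R(\dt B)-\exp(\dt B)\bigr)e^n+\O(\dt\,\epsilon)=\dt\,B\,\O(\epsilon)+\O(\dt\,\epsilon).
\end{equation}
For $J\in\{P,H\}$ we have $J(\tilde v)-J(v)=(\nabla J(y),\tilde v-v(\dt))$ for some $y$ near $\psi$. The vector $B\nabla J(y)$ is bounded by \eqref{eq:lin1} and (H2), so both defects are $\O(\dt\,\epsilon)$. In the present case $\omega\gtrsim1$, while $\|d\|\le\|r\|+\|Dr\|\lesssim1$. Thus \eqref{eq:defect} gives $v^{n+1}-\tilde v=\O(\dt\,\epsilon)$, and $\|e^{n+1}\|\le\|e^n\|+\O(\dt\,\epsilon)$. The error $\xi^n-\zeta(t_n)$ also changes by $\O(\dt\,\epsilon)$. The discrete Gronwall inequality proves \eqref{eq:error}.

\emph{Case 2: $w=\phi$ is independent of $t$.} Here we estimate $r$ first. Let $S=S_\phi$ and $r^+=r(v^{n+1})$. Since $\|r\|\lesssim h^{3/2}$, all points of the step are near $\phi$, and $\|r(y_i)\|\lesssim\|r\|$. By \eqref{eq:lin1} and \eqref{eq:box},
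\begin{equation}\label{eq:pieces}
\begin{gathered}
 f(y_i)=-\sigma Dr(y_i)+\O(\|r\|),\\
 \lambda d=-\lambda\dt D^2r+\O(\dt\|r\|),\qquad\alpha=\O(\dt\|r\|).
\end{gathered}
\end{equation}
So each increment $\dv=y_i-v$ or $\dv=v^{n+1}-v$ has the form $Da+b$ with $a,b=\O(\dt\|r\|)$. By \eqref{eq:lin2},
\begin{equation}\label{eq:rinc}
 r(v+\dv)=r+\sigma S\dv+\O(\dt\|r\|).
\end{equation}
For $\dv=v^{n+1}-v$, conservation of $H-c(v)P$ and Taylor's formula give in the same way
\[
 2(r,\dv)+(\sigma S\dv,\dv)=\O(\dt\|r\|^2).
\]
Since $S^{-1}$ is bounded by (H3), these two relations imply
\begin{equation}\label{eq:form}
 (\sigma S^{-1}r^+,r^+)=(\sigma S^{-1}r,r)+\O(\dt\|r\|^2).
\end{equation}
If $\sigma=\I$, this form is definite. An equivalent norm of $r$ then grows by a factor at most $1+\O(\dt)$ per step.

If $\sigma\ne\I$, then $S=-c\I$ with $c=c(\phi)$. Inserting \eqref{eq:pieces} into \eqref{eq:rinc} stage by stage gives
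\[
 r^+=\bigl(R(c\dt D)+\beta\sigma(\dt D)^2\bigr)r+\O(\dt\|r\|),\qquad\beta=c\lambda/\dt=\O(1).
\]
Choose an eigenspace of $\sigma$ on which $\beta\sigma\ge0$. There the operator in parentheses is normal, with eigenvalues $R(ic\tau)-|\beta|\tau^2$, where $\tau$ is real and $|\tau|\lesssim\nu$. Their moduli are at most one for small $\nu$, because $|R(ic\tau)|\le1$ and $\operatorname{Re}R(ic\tau)\ge1/2$. Hence the squared norm of this component of $r$ grows by at most $\O(\dt\|r\|^2)$. By \eqref{eq:form}, the same holds for the other component.

For both choices of $\sigma$ we conclude that $\|r(v^{n+1})\|\lesssim\|r(v^0)\|\lesssim h^p$. Summing \eqref{eq:rinc} over the steps gives $\sigma S(v^{n+1}-v^0)=\O(h^p)$, so $e^{n+1}=\O(h^p)$. Finally $c(y_i)=c(\phi)+\O(h^p)$, which bounds the error in $\xi$.
\end{proof}

\begin{remark}\label{rem:uniform}
The constant in \eqref{eq:error} depends on $u$, and we have not shown it to be uniform as $u$ approaches a traveling wave. It is uniform for the semidiscretization, and also if $\dt\lesssim h^2$. Indeed, the middle expression in \eqref{eq:compare} is then $\O(\dt\,\epsilon)$. Using \eqref{eq:local} in place of \eqref{eq:defect}, Case~1 needs no lower bound on $r$.
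\end{remark}

\section{Conservative discretizations of specific wave equations}\label{sec:eq}

We now take $A$ and $H$ as specified in the subsections below.

\begin{theorem}\label{thm:main}
Consider the BBM, Fornberg-Whitham, Camassa-Holm, or Degasperis-Procesi equation, or the BBM-BBM system.
\begin{enumerate}
\item[(a)] For arbitrary periodic SBP operators $D$ and $D_2$, the method \eqref{eq:rk}--\eqref{eq:scalar} is well defined for small $\dt$, uniformly on compact sets of non-constant states. It retains the order of the Runge-Kutta method and conserves mass, momentum, and energy.
\item[(b)] For a commuting pair that is local of order $p$, conditions (H1)--(H3) hold, and Theorem~\ref{thm:conv} applies.
\end{enumerate}
\end{theorem}

Part (a) follows from Theorems~\ref{thm:semi} and~\ref{thm:solve}. The additional linear invariants in \cite{RMK} are multiples of the mass, since $\ip\one{D_2v}=\ip\one{D_4v}=0$. We prove (b) equation by equation, using Lemma~\ref{lem:basic} and \eqref{eq:near} throughout. We write $\Psi=\diag\psi_h$, and $\phi$ is a smooth non-constant traveling wave with speed $c$.

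Two observations are used repeatedly. If $A=\Lambda$, then (H1) follows from $\Lambda g=\O_M(h^p)$ by Lemma~\ref{lem:basic}(c). Also, if $y$ lies within $\O(h^{1/2})$ of $\hat\psi$, then $y$ is bounded in the maximum norm, and so is $Dy$ if $A=\Lambda$. This bounds each of the Hessians below.

\subsection{Benjamin-Bona-Mahony equation}

The equation $(1-\partial_x^2)u_t+(u+u^2/2)_x=0$ has the form \eqref{eq:pde} with
\[
 A=\Lambda,\qquad H(v)=\tfrac12\ip vv+\tfrac16\ip v{v^2}.
\]
The cubic invariant $\int(u+1)^3$ of \cite{RMK} equals $6H+3\int u+\ell$. Since $\Lambda\nabla H(v)=v+v^2/2$, condition (H1) holds. The operator $D\nabla^2H(y)=\Lambda^{-1}D\diag(\one+y)$ is bounded, so (H2) holds with $G_\psi=0$. If $c=0$, then $\phi+\phi^2/2$ is constant, and so is $\phi$. This proves (H3).

\subsection{Fornberg-Whitham equation}

For $u_t+(u^2/2)_x+(1-\partial_x^2)^{-1}u_x=0$ take
\[
 A=\I,\qquad H(v)=\tfrac16\ip v{v^2}+\tfrac12\ip v{\Lambda^{-1}v}.
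\]
Here $\nabla H(\hat\psi)=\hat\psi^2/2+\Lambda^{-1}\hat\psi\doteq\nabla H(\psi)$, which gives (H1). Since $\nabla^2H(y)=\diag y+\Lambda^{-1}$, condition (H2) holds with $G_\psi=\Psi$.

For (H3) we show that $\chi=\phi-c$ has no zero. The profile equation and its first integral are
\[
 (\chi^2/2)''=\chi^2/2+\chi-a,\qquad(\chi\chi')^2=\chi^4/4+2\chi^3/3-a\chi^2+b.
\]
If $\chi$ has a zero, then $b=0$, and the two equations give $\chi''-\chi/4=1/3$ wherever $\chi\ne0$. In the interior of the zero set, $\chi''-\chi/4=0$. This continuous function therefore takes at most two values and is constant. By periodicity $\chi$ is constant, a contradiction.

\subsection{Camassa-Holm equation}\label{sec:ch}

With $m=u-u_{xx}$, the equation is $m_t+um_x+ku_xm=0$ with $k=2$. Take
\[
 A=\Lambda,\qquad H(v)=\tfrac12\ip v{v^2+(Dv)^2}.
\]
Then $\Lambda\nabla H(v)=\frac32v^2+\frac12(Dv)^2-D(v\,Dv)$, and (H1) follows from $\hat\psi\,D\hat\psi\doteq\psi\psi'$. Put $G_\psi=\Lambda^{-1}(\Psi-D\Psi D)$. This operator is symmetric and bounded, and
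\[
 [D,G_\psi]=\Lambda^{-1}\bigl([D,\Psi]-D[D,\Psi]D\bigr)
\]
is bounded as well. Moreover,
\[
 \Lambda(\nabla^2H(y)-G_\psi)e=(3y-\psi_h)e+(Dy)(De)-D\bigl((y-\psi_h)De\bigr)-D(e\,Dy)
\]
is $\O_M(\|e\|)$ by \eqref{eq:near} and Lemma~\ref{lem:basic}(b). Applying $\Lambda^{-1}D$ proves (H2).

For a traveling wave, $m=\phi-\phi''$ satisfies $m(\phi-c)^k=a$ with a constant $a$. If $a=0$, then $m=0$ where $\phi\ne c$, and $m=c$ in the interior of $\{\phi=c\}$. As above, $m$ and $\phi$ would be constant. Thus $a\ne0$ and $\phi-c$ has no zero. By the symmetry $(\phi,c)\mapsto(-\phi,-c)$ we may assume $\phi<c$. Then
\[
 0<\int m'\phi'=2a\int\frac{(\phi')^2}{(c-\phi)^3}.
\]
So $m>0$, and $\phi>0$ by the maximum principle. Since $\|e\|_M^2+\|De\|_M^2\le\|e\|^2$ for a commuting pair,
\[
 (S_\phi e,e)=\ip{\phi_he}e+\ip{\phi_hDe}{De}-c\|e\|^2\le(\max\phi-c)\|e\|^2.
\]
This is (H3).

\subsection{Degasperis-Procesi equation}

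This is the equation of Section~\ref{sec:ch} with $k=3$. Take
\[
 A=\Lambda(3\I+\Lambda)^{-1},\qquad H(v)=\tfrac16\ip v{v^2}.
\]
Since $A^{-1}=\I+3\Lambda^{-1}$, we have $\nabla H(\hat\psi)=A^{-1}\hat\psi^2/2\doteq\nabla H(\psi)$ and $A^{-1}(A\psi)_h=\hat\psi+\O_M(h^p)$. This gives (H1).

Put $G_\psi=A^{-1/2}\Psi A^{1/2}$. It is symmetric, and its eigenvalues are the nodal values of $\psi$. For $s\in\{-1,\pm\frac12\}$, the matrix $A^s-\I$ is $\Lambda^{-1}$ times a bounded function of $\Lambda$. Hence $DA^s=A^sD=D+\O(1)$. It follows that $DG_\psi$, $G_\psi D$, and $D\nabla^2H(y)=DA^{-1}\diag y$ all equal $D\Psi+\O(1)$, which proves (H2). The argument in Section~\ref{sec:ch} shows that $\phi-c$ has no zero also for $k=3$. This proves (H3).

\subsection{BBM-BBM system}

For the system
\[
 (1-\partial_x^2)\eta_t+(u+\eta u)_x=0,\qquad(1-\partial_x^2)u_t+(\eta+u^2/2)_x=0,
\]
let $v=(v_1,v_2)$ approximate $(\eta,u)$, and take
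\[
 A=\Lambda,\qquad H(v)=\tfrac12\ip{v_1}{v_1}+\tfrac12\ip{\one+v_1}{v_2^2},\qquad P(v)=\ip{v_1}{\Lambda v_2}.
\]
As for BBM, $\Lambda\nabla H$ is a pointwise polynomial, so (H1) and (H2) hold with $G_\psi=0$. For a wave with $c=0$, both $\eta+u^2/2$ and $(1+\eta)u$ are constant. Then $u$ takes values among the roots of a fixed cubic, so $u$ and $\eta$ are constant. This proves (H3) and completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Holm-Hone equation}

The sixth model of \cite{RMK} is $m_t+(um)_x+u_xm=0$ with $m=(4-5\partial_x^2+\partial_x^4)u$. Its only nonlinear invariant listed there is $P$, with $A=4\I-5D_2+D_4$. The scheme of \cite{RMK} conserves mass and $P$ if $M$ is diagonal and the operators commute. Both hypotheses can be dropped by using $T$. On a fixed grid, define $\dot v$ by
\begin{equation}\label{eq:hh}
 (e,\dot v)=(v\,Te-e\,Tv,\,v)\qquad\text{for all grid functions }e.
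\end{equation}
Under those two hypotheses this is the scheme of \cite{RMK}.

\begin{theorem}\label{thm:hh}
For arbitrary periodic SBP operators, \eqref{eq:hh} conserves mass and $P$. So does a sufficiently small Runge-Kutta step followed by rescaling $Q\tilde v$ to the length $\|Qv\|$, and the order is retained.
\end{theorem}
\begin{proof}
The right side of \eqref{eq:hh} vanishes for $e=v$. For $e=\one$ it equals $-(Tv,v)=0$. Hence $\|Qv\|$ is conserved, and the rescaling moves $\tilde v$ by at most the local error.
\end{proof}

\section{Traveling waves of the BBM equation}\label{sec:waves}

In this section the operators are local of order $p$ and need not commute. We assume that the mesh is uniform, so that the operators are invariant under translation by one cell of width $h$. We also assume
\begin{equation}\label{eq:holder}
 |v_i-v_j|\lesssim(\operatorname{dist}(x_i,x_j)+h)^{1/2}\|v\|_\Lambda.
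\end{equation}
This holds for the narrow FD, CG, and DG operators of Example~\ref{ex:ops}, for which $\sum_i(v_{i+1}-v_i)^2\lesssim h\|v\|_\Lambda^2$. Since $A=\Lambda$, it implies $\|v\|_\infty\lesssim\|v\|$. The continuous norm is the $H^1$ norm, and $(\hat\psi,\hat\chi)=(\psi,\chi)+\O(h^p)$ as before.

\subsection{Stable waves}

We use the usual sufficient condition for orbital stability \cite{GSS}.

\begin{definition}
A \emph{stable wave} is a smooth non-constant periodic solution of $\phi+\phi^2/2=c(\phi-\phi'')+a$, with constants $a$ and $c>0$, such that
\[
 \Gamma(y):=c\|y\|^2-\int(1+\phi)y^2>0
\]
for all nonzero $y\in H^1$ orthogonal to $1$, $\phi$, and $\phi'$.
\end{definition}

\begin{lemma}
For almost every $(m,\rho)\in(-1,\infty)\times(0,\infty)$ there is a stable wave with mean $m$ and $\|Q\phi\|=\rho$.
\end{lemma}
\begin{proof}
For $y$ with mean zero, $H(m+y)=H(m)+\frac{1+m}2\int y^2+\frac16\int y^3$. By compact embedding, this attains its maximum on $\|y\|\le\rho$. A maximizer has $y\ne0$ and $\int y^3\ge0$, so the radial derivative is positive there. Thus $\|y\|=\rho$, and $\phi=m+y$ is a smooth wave with Lagrange multiplier $c>0$.

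The maximal value $\Phi(m,\rho)$ is a supremum of cubic polynomials in $(m,\rho)$ with bounded coefficients. It is therefore locally semiconvex, and by Alexandrov's theorem it has a second-order Taylor expansion almost everywhere. Fix such a point, and regard $\Phi$ as a function of mass and momentum. The nonnegative functional $\Phi(\int u,P(u))-H(u)$ vanishes at $\phi$. Its second variation is therefore nonnegative, and it is the sum of $\Gamma(y)$ and a quadratic form in $(1,y)$ and $(\phi,y)$. If $y\perp1,\phi$ and $\Gamma(y)\le0$, then $y$ lies in the kernel of this second variation. With $Y=1+\phi-c$, this means
\[
 cy''+Yy=0,\qquad\text{while}\qquad cY''+Y^2/2=b
\]
for a constant $b>0$. It remains to show that $y$ is a multiple of $Y'$.

This follows from the classical monotonicity of the period, which we recall. Write $3c(Y')^2=(e_1-Y)(Y-e_2)(Y-e_3)$ with $e_1>e_2>e_3$. Then $\sum e_i=0$ and $\sum_{i<j}(e_i-e_j)^2=36b$. For fixed $b$ and $c$, the periodic orbits are parametrized by $\mu=(e_1-e_2)/(e_1-e_3)\in(0,1)$. Their period is a constant times
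\[
 \mathcal K(\mu)(1-\mu+\mu^2)^{1/4},\qquad\mathcal K(\mu)=\int_0^{\pi/2}(1-\mu\sin^2\theta)^{-1/2}\,d\theta.
\]
Since $\mathcal K$ is log-convex, $\mathcal K'/\mathcal K\ge\mathcal K'(0)/\mathcal K(0)=1/4$. Also $1-2\mu<1-\mu+\mu^2$. So the period has a positive derivative. The solution $\partial_\mu Y$ of the linearized equation therefore gains a nonzero multiple of $Y'$ in each period, and only multiples of $Y'$ are periodic.
\end{proof}

From now on fix a stable wave $\phi$. Put $\phi_s=\phi(\cdot+s)$ and
\[
 E(v)=H(v)-cP(v)-a\ip\one v,\qquad\eta(v)=\min_s\|v-\hat\phi_s\|.
\]
Primes on $\hat\phi_s$ denote derivatives in $s$, so that $\hat\phi_s'=\widehat{\phi_s'}$. The next lemma is a discrete form of the energy-momentum argument; see \cite{BFG} for a related use in discretizations of NLS.

\begin{lemma}\label{lem:coercive}
There is $\eta_0>0$ such that the following holds for small $h$. If $\eta(v)\le\eta_0$, and the mass and momentum of $v$ differ from those of $\phi$ by $\O(h^p)$, then
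\[
 C^{-1}\eta(v)^2-Ch^{2p}\le E(\hat\phi)-E(v)\le C\bigl(\eta(v)^2+h^{2p}\bigr).
\]
\end{lemma}
\begin{proof}
Let $\Gamma_h(e)=c\|e\|^2-\ip{(\one+\hat\phi_s)e}e$. We claim that $\Gamma_h(e)\gtrsim\|e\|^2$ for $e\perp\one,\hat\phi_s,\hat\phi_s'$, uniformly in $s$. Otherwise there are sequences $h\to0$, $s_h\to s$, and such vectors $e_h$ with $\|e_h\|=1$ and $\limsup\Gamma_h(e_h)\le0$. By \eqref{eq:holder} and the Arzel\`a-Ascoli argument, a subsequence converges uniformly on the nodes to a continuous function $y$. The quadrature has positive weights, so it converges for continuous functions. For smooth $\psi$ we get
\[
 (e_h,\hat\psi)=\ip{e_h}{(\psi-\psi'')_h}\to\int y(\psi-\psi''),\qquad\|\hat\psi\|\to\|\psi\|.
\]
Hence $y\in H^1$, $\|y\|\le1$, and $y\perp1,\phi_s,\phi_s'$. Moreover $\int(1+\phi_s)y^2\ge c$. So $y\ne0$, contradicting the stability of $\phi_s$.

The function $s\mapsto E(\hat\phi_s)$ is $h$-periodic, and each of its derivatives is bounded uniformly in $h$. It is therefore constant up to $\O(h^{2p})$. The profile equation gives
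\begin{equation}\label{eq:gradE}
 \Lambda\nabla E(\hat\phi_s)=\hat\phi_s+\hat\phi_s^2/2-(\phi_s+\phi_s^2/2)_h=\O_M(h^p).
\end{equation}
Write $v=\hat\phi_s+e$ with $\|e\|=\eta=\eta(v)$. Then
\[
 E(\hat\phi)-E(v)=\tfrac12\Gamma_h(e)+\O(h^{2p}+h^p\eta+\eta^3).
\]
Minimality gives $(e,\hat\phi_s')=0$. The hypotheses give $(e,\one)=\O(h^p)$ and $(e,\hat\phi_s)=\O(h^p+\eta^2)$. The Gram matrix of these three vectors has an invertible limit, so $e$ is within $\O(h^p+\eta^2)$ of their orthogonal complement. The claim and Young's inequality finish the proof.
\end{proof}

\subsection{Error growth for all times}

\begin{theorem}\label{thm:long}
Take any explicit Runge-Kutta method with $\sum_ib_i=1$. Let $\|v^0-\phi_h\|=\O(h^p)$ and $\xi^0=0$. There is $\nu>0$ such that, for small $h$ and $\dt\le\nu h$, the method \eqref{eq:rk}--\eqref{eq:scalar} is well defined for all $n\ge0$, and
\[
 \|v^n-\phi(\mathbf x+\xi^n-ct_n)\|\lesssim(1+t_n)h^p.
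\]
The constants are the same for all translates of $\phi$.
\end{theorem}
\begin{proof}
We have $\|T\|\le\|D\|\lesssim1/h$. Close to the curve $s\mapsto\hat\phi_s$, condition \eqref{eq:ball} holds with fixed $K$ and $\delta$, so Theorem~\ref{thm:solve} applies there. Since $r=\Pi\nabla E$ and $c(v)-c=(z,\nabla E)/\|z\|^2$, equation \eqref{eq:gradE} gives
\[
 \|r(v)\|+|c(v)-c|\lesssim\eta(v)+h^p.
\]
If $\eta(v^n)=\O(h^p)$, then the stages and $v^{n+1}$ lie within $\O(h^p)$ of $v^n$, so $\eta(v^{n+1})\le\eta_0$. Conservation and Lemma~\ref{lem:coercive} then give $\eta(v^{n+1})\le C_1h^p$, where $C_1$ is determined by the initial bound. By induction this holds for all $n$. In particular $\xi^n=ct_n+\O(t_nh^p)$.

It remains to bound the drift along the curve. For smooth $\psi$ we have $D\hat\psi=\widehat{\psi'}+\O_M(h^p)$, so $\|D\hat\psi\|\lesssim1$ by \eqref{eq:order}. Also $\|\Lambda^{-1}D\Lambda\hat\psi\|\lesssim1$ by Lemma~\ref{lem:basic}(c). Thus $T\hat\psi$ is bounded. If $\eta(y)=\O(h^p)$, then $Ty$ and $T\Pi(y)\hat\psi$ are bounded too. Therefore
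\[
 (f(y_i),\hat\psi)=(r(y_i),T\Pi(y_i)\hat\psi)\quad\text{and}\quad
 (d,\hat\psi)=(r,\hat\psi)+\dt(Tr,T\Pi\hat\psi)
\]
are $\O(h^p)$. By \eqref{eq:box} and $\omega^2\lesssim h^{2p-1}$, we obtain $(v^{n+1}-v^n,\hat\phi_s')=\O(\dt\,h^p)$ uniformly in $s$.

Let $V(t)$ be the piecewise linear interpolant of the $v^n$, so that $\eta(V)=\O(h^p)$. Modulo the minimal period of $\phi$, the minimizers of $s\mapsto\|V-\hat\phi_s\|^2$ lie in one short interval, on which this function has a positive second derivative. So there is a continuous, piecewise smooth minimizer $s(t)$ with $s(0)=\O(h^p)$. Differentiating $(V-\hat\phi_s,\hat\phi_s')=0$ gives
\[
 \dot s=\frac{(\dot V,\hat\phi_s')}{\|\hat\phi_s'\|^2-(V-\hat\phi_s,\hat\phi_s'')}=\O(h^p).
\]
Hence $s(t_n)$ and $\xi^n-ct_n$ are both $\O((1+t_n)h^p)$, which proves the theorem.
\end{proof}

\subsection{An obstruction on fixed grids}

The last result is a form of the Peierls-Nabarro pinning known for lattice equations; see \cite{JW}. A different incompatibility of energy and momentum, for nearest-neighbor Klein-Gordon schemes, is proved in \cite{DKY}. Here nothing is assumed about the stencil or the algebraic form of the scheme.

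\begin{theorem}\label{thm:pinning}
For every small $h$ there are a shift $|s|\le h$ and a grid function $v^*$ with $\|v^*-(\phi_s)_h\|=\O(h^p)$, such that $v^*$ is an isolated point of its joint level set of the discrete mass, momentum, and energy.

Consequently, every semidiscretization on the fixed grid that conserves these three quantities leaves $v^*$ at rest. So does every conservative one-step method whose result depends continuously on the step size in $[0,\dt]$ and equals its input for step size zero. The error at time $t$ then tends to $\|\phi-\phi(\cdot-ct)\|$ as $h\to0$.
\end{theorem}
\begin{proof}
Let $m_0$ be the mean of $\phi$ and $\rho_0=\|Q\phi\|$. Let $Z$ be the compact set of grid functions $y$ with mean zero, $\|y\|=1$, and $\eta(m_0\one+\rho_0y)\le\eta_0/2$. It contains $y_0=Q\hat\phi/\|Q\hat\phi\|$. The function
\[
 \Phi_h(m,\rho)=\max_{y\in Z}H(m\one+\rho y)
\]
is locally Lipschitz. By Rademacher's theorem it is differentiable at some $(m,\rho)$ within $h^p$ of $(m_0,\rho_0)$. Fix this point, and let $v^*=m\one+\rho y$ be any maximizer.

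On $m\one+\rho Z$, the functions $H$ and $E$ differ by a constant. Comparing $v^*$ with $m\one+\rho y_0$ in Lemma~\ref{lem:coercive} gives $\eta(v^*)=\O(h^p)$. Hence $Qv/\|Qv\|\in Z$ for all $v$ close to $v^*$. Such a $v$, with mean $\bar v$, satisfies $H(v)\le\Phi_h(\bar v,\|Qv\|)$, with equality at $v^*$. Differentiating at $v^*$ gives
\begin{equation}\label{eq:alg}
 v^*+(v^*)^2/2=c_*\Lambda v^*+a_*\one,\qquad
 c_*=\frac{\partial_\rho\Phi_h}\rho,\quad a_*=\frac{\partial_m\Phi_h}\ell-c_*m.
\end{equation}
The numbers $c_*$ and $a_*$ are the same for all maximizers.

System \eqref{eq:alg} expresses the square of each of its $N$ unknowns as an affine function of the unknowns. On its solution set, every polynomial therefore agrees with a linear combination of the $2^N$ square-free monomials. Polynomials interpolate arbitrary values on finite sets, so there are at most $2^N$ solutions. Every point of the joint level set close to $v^*$ is a maximizer. Hence $v^*$ is isolated. A translation by whole cells gives $|s|\le h$.

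The remaining assertions hold because a continuous path in the level set that starts at an isolated point is constant.
\end{proof}

The data $v^*$ satisfy the hypothesis of Theorem~\ref{thm:long} for $\phi_s$. With the same data and the same discrete invariants, the translating grid thus has error $\O((1+t)h^p)$, whereas the fixed-grid methods of Theorem~\ref{thm:pinning} do not converge. The theorem does not exclude convergence on a fixed grid for other data. It also does not apply to the Fourier Galerkin invariants of \cite{RK}, which are exactly translation invariant.

\section{Summary and conclusions}\label{sec:summary}

On a rigidly translating grid, arbitrary periodic SBP operators conserve mass, momentum, and energy together, with an essentially explicit time step of any order. Table~\ref{tab:summary} compares this with \cite{RMK}. Traveling waves need not be excluded from the solvability or the convergence theory. For BBM, they also show that the motion of the grid is necessary.

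\begin{table}[htb]
\centering
\caption{Nonlinear invariants conserved together with all linear invariants.}
\label{tab:summary}
\begin{tabular}{llll}
\toprule
Equation&In \cite{RMK}&Hypotheses in \cite{RMK}&Here, any SBP operators\\
\midrule
BBM&$P$&diagonal $M$&$P$ and $H$\\
Fornberg-Whitham&$P$&diagonal $M$, commuting&$P$ and $H$\\
Camassa-Holm&$P$&diagonal $M$&$P$ and $H$\\
Degasperis-Procesi&$P$&diagonal $M$&$P$ and $H$\\
BBM-BBM&$H$&commuting&$P$ and $H$\\
Holm-Hone&$P$&diagonal $M$, commuting&$P$\\
\bottomrule
\end{tabular}
\end{table}

The conservation is global and relies on periodic boundary conditions. The error estimates assume smooth solutions and local operators with a diagonal mass matrix. Outside Section~\ref{sec:waves} they also assume a commuting pair, which can always be arranged by taking $D_2=D^2$. We have not proved an error estimate for the Holm-Hone equation, and the uniformity discussed in Remark~\ref{rem:uniform} remains open under the standard CFL condition. The practical efficiency of the methods has not been tested here.

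\end{document}
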